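\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Optimal Harnack Estimates under the Ricci Flow]{Optimal Differential Harnack Estimates for Backward Heat Equations under the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Cao proved that if $e^{-u}$ solves the backward heat equation with potential $2R$ under the Ricci flow, then $2\Delta u-|\nabla u|^2+2R\le 2n/\tau$. We determine the best coefficient of $n/\tau$ that is valid in all dimensions. It is given by an orbit of an explicit planar system and lies between $4/3$ and $11/8$. We do the same for every potential $aR$ with $a\ge2$. For the conjugate heat equation we prove the sharp bound $n/\tau$ when $R\ge0$, and the bound $\pi^2n/(8\tau)$ with no curvature assumption.
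\end{abstract}

\maketitle

\section{\textbf{Introduction}}

The differential Harnack inequality of P. Li and S.-T. Yau \cite{LY} is sharp: the Euclidean heat kernel turns it into an equality. The same is true of G. Perelman's inequality \cite{P} for the fundamental solution of the conjugate heat equation under the Ricci flow. This paper is concerned with the best constants in the estimates that hold for \emph{all} positive solutions.

Let $(M^n,g(t))$, $t\in[0,T)$, be a Ricci flow on a closed manifold, and let $f$ be a positive solution of
\begin{equation}\label{eq}
\frac{\partial f}{\partial t}=-\Delta f+aRf,
\end{equation}
where $a$ is a constant. Throughout, we write $b=a-1$, $u=-\ln f$, $\tau=T-t$ and
$$H=2\Delta u-|\nabla u|^2+aR.$$

For $a=2$, X. Cao \cite[Theorem 1.1]{C} proved that $H\le 2n/\tau$. For the conjugate heat equation, $a=1$, the same bound was obtained under the assumption $R\ge0$ by Cao \cite[Theorem 1.3]{C} and by S. Kuang and Q. S. Zhang \cite{KZ}. Without that assumption, Kuang and Zhang proved $H\le 3n/\tau$ for $t\ge T/2$; see also X. Cao and Z. Zhang \cite{CZ}. There are extensions to nonlinear equations by J.-Y. Wu \cite{W}, to other flows by H. Guo and M. Ishida \cite{GI}, and to local estimates by A. Abolarinwa \cite{A}. As far as we know, the constant $2n$ has not been lowered for either equation.

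Our constant is defined as follows. For $a>1$, consider the planar system
\begin{equation}\label{sys}
\dot\zeta=\kappa-\zeta Q,\qquad \dot\lambda=2\lambda Q-p(\theta^2+\kappa\lambda),
\end{equation}
where a dot denotes $d/ds$ and
\begin{gather*}
\kappa=1-\lambda\zeta^2,\qquad \theta=\frac{\kappa}{1+\zeta},\qquad p=\frac{2b}{b+\theta^2},\\
Q=2p\theta-1+\lambda(2+\zeta-p).
\end{gather*}
Let $\lambda_a$ be the largest number such that the orbit starting at $(\zeta,\lambda)=(0,\lambda_a)$ satisfies $\frac14\le\lambda\le1$ for all $s\ge0$. Lemma \ref{orbit} shows that $\lambda_a$ exists and that $\frac14<\lambda_a<\frac12$. Put
$$c(a)=\frac{a^2}{2(a-1+\lambda_a)}.$$

\begin{theorem}\label{T1}
Let $(M^n,g(t))$, $t\in[0,T)$, be a Ricci flow on a closed manifold, and let $f$ be a positive solution of \eqref{eq} with $a>1$. Then for all $t\in[0,T)$,
$$H\le c(a)\,\frac n\tau .$$
For the potential $2R$ we have $\frac43<c(2)<\frac{11}8$.
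\end{theorem}

When $a=2$, the Euclidean heat kernel and the spatially constant solution on a shrinking sphere both give $\max H=n/\tau$. One might therefore expect the best coefficient to be $1$. In fact it is $c(2)$.

\begin{theorem}\label{T2}
Let $a\ge2$ and $c<c(a)$. For every sufficiently large $n$, there are a Ricci flow on the $n$-torus and a positive solution of \eqref{eq} such that $H>cn/\tau$ at some point.
\end{theorem}

For the conjugate heat equation, the Euclidean constant is the right one when $R\ge0$. The curvature assumption can also be removed on the whole time interval.

\begin{theorem}\label{T3}
Let $(M^n,g(t))$, $t\in[0,T)$, be a Ricci flow on a closed manifold, and let $f$ be a positive solution of \eqref{eq} with $a=1$. Then for all $t\in[0,T)$,
\begin{equation}\label{conj}
H\le\frac n\tau-\frac13\min_M R(\cdot,t)\qquad\text{and}\qquad H\le\frac{\pi^2}{8}\,\frac n\tau .
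\end{equation}
In particular, $H\le n/\tau$ if $R\ge0$. The constants $n$ and $\frac13$ in the first inequality are sharp in every dimension $n\ge2$.
\end{theorem}

\begin{remark}
For $a<1$, no estimate $H\le cn/\tau$ holds in all dimensions (Theorem \ref{T4}). So such an estimate exists exactly when $a\ge1$. Theorem \ref{T2} concerns the best coefficient valid in all dimensions; we do not determine the best one for a fixed $n$. We do not claim that $\pi^2/8$, or $c(a)$ for $1<a<2$, is optimal.
\end{remark}

The maximum principle arguments of \cite{C,KZ} discard a term containing $|\nabla u|^2$. We keep it by integrating against $fw\,d\mu$, where $w$ solves the adjoint equation. Pairing with an adjoint solution is a known device. It appears in \cite[\S9]{P} and in the adjoint method of L. C. Evans \cite{E}, which A. Goffi and F. Pediconi \cite{GP} have applied to Li--Yau type estimates. For a fixed metric, the measures $fw\,d\mu$ are the entropic interpolations studied by C. L\'eonard \cite{L}. The gain here comes from coupling $H$ with a second Harnack quantity built from $w$.

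Section 2 contains the general evolution inequality, the proof of Theorem \ref{T1} and its integrated form. Theorem \ref{T3} is proved in Section 3 and Theorem \ref{T2} in Section 4. Section 5 treats $a<1$.

\section{\textbf{General Evolution Inequality and Proof of Theorem \ref{T1}}}

Assume for now that $a\ge1$ and that $g$ and $f>0$ are smooth on the closed interval $[0,T]$. Let $w=e^{-v}$ be a positive solution of
$$\frac{\partial w}{\partial t}=\Delta w-bRw,$$
and put $G=|\nabla v|^2-bR$. The first formula below is a case of the computation in \cite[Lemma 2.1]{C}.

\begin{lemma}\label{evol}
We have
\begin{align*}
(\partial_t+\Delta-2\nabla u\cdot\nabla)H&=2|\nabla^2u+Rc|^2+2b|Rc|^2,\\
(\partial_t-\Delta+2\nabla v\cdot\nabla)G&=-2|\nabla^2v|^2-2b|Rc|^2.
\end{align*}
\end{lemma}

\begin{proof}
Call the two operators $L_u$ and $L_v$. We have $u_t=-\Delta u+|\nabla u|^2-aR$, $v_t=\Delta v-|\nabla v|^2+bR$ and $R_t=\Delta R+2|Rc|^2$. Bochner's formula gives
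\begin{align*}
L_u\Delta u&=2|\nabla^2u|^2+2Rc(\nabla u,\nabla u)+2R_{ij}u_{ij}-a\Delta R,\\
L_u|\nabla u|^2&=2|\nabla^2u|^2+4Rc(\nabla u,\nabla u)-2a\nabla u\cdot\nabla R,\\
L_uR&=2\Delta R+2|Rc|^2-2\nabla u\cdot\nabla R,\\
L_v|\nabla v|^2&=-2|\nabla^2v|^2+2b\nabla v\cdot\nabla R,\\
L_vR&=2|Rc|^2+2\nabla v\cdot\nabla R.
\end{align*}
The lemma follows by taking linear combinations.
\end{proof}

All our upper bounds come from the next lemma, with different choices of weights. Here a prime denotes $d/dt$.

\begin{lemma}\label{weights}
Let $\alpha,\beta\ge0$ be continuous on $[0,T]$ and smooth on $(0,T)$, with
$$\alpha(0)=1,\qquad \beta(0)=\alpha(T)=b\beta(T)=0.$$
Put $\sigma=\alpha+\beta$ and $m=-\sigma'$, and assume $m\ge0$. Let $\theta,X,Y,r$ be smooth functions on $(0,T)$ such that
\begin{equation}\label{adj}
\alpha'=\theta^2m-2\alpha X,\qquad \beta'=2\beta Y-(1-\theta)^2m.
\end{equation}
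Assume that $\gamma=\alpha X^2+\beta Y^2+b\sigma r^2$ is constant, and that $E=2b\sigma r-(b-\theta^2)m$ is bounded and nonnegative. Then
$$H(\cdot,0)\le\frac n2\gamma T-\min_MR(\cdot,0)\int_0^TE\,dt.$$
\end{lemma}

\begin{proof}
Since $\partial_t(fw\,d\mu)=(f\Delta w-w\Delta f)\,d\mu$, we may normalize $fw\,d\mu$ to be a probability measure for all $t$. Write $\av\phi=\frac2n\int_M\phi\,fw\,d\mu$. Integration by parts gives
$$\av\phi'=\av{\phi_t+\nabla\phi\cdot\nabla(v-u)},\qquad \av{\Delta\phi}=\av{\nabla\phi\cdot\nabla(u+v)}.$$
Hence $\av\phi'=\av{L_u\phi}=\av{L_v\phi}$. By Lemma \ref{evol} and the Cauchy--Schwarz inequality,
$$\av H'\ge\av{\Delta u+R}^2+b\av R^2,\qquad \av G'\le-\av{\Delta v}^2-b\av R^2.$$
Bounding these squares below by their tangent lines at $X$, $Y$ and $r$, we get
\begin{align*}
(\alpha\av H-\beta\av G)'\ge{}&\alpha'\av H-\beta'\av G+2\alpha X\av{\Delta u+R}\\
&+2\beta Y\av{\Delta v}+2b\sigma r\av R-\gamma.
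\end{align*}
Substitute $\av{\Delta u}=\av{|\nabla u|^2+\nabla u\cdot\nabla v}$ and $\av{\Delta v}=\av{|\nabla v|^2+\nabla u\cdot\nabla v}$. The coefficients of $\av{|\nabla u|^2}$, $\av{|\nabla v|^2}$, $\av{\nabla u\cdot\nabla v}$ and $\av R$ on the right are then, respectively,
\begin{gather*}
\alpha'+2\alpha X=\theta^2m,\qquad 2\beta Y-\beta'=(1-\theta)^2m,\\
2\alpha'+2\alpha X+2\beta Y=-2\theta(1-\theta)m,\\
a\alpha'+b\beta'+2\alpha X+2b\sigma r=E.
\end{gather*}
Therefore
$$(\alpha\av H-\beta\av G)'\ge m\av{|\theta\nabla u-(1-\theta)\nabla v|^2}+E\av R-\gamma.$$
At $t=T$ we have $\alpha\av H-\beta\av G=-\beta\av{|\nabla v|^2}\le0$. Since $\min_M R$ is nondecreasing, integration shows that the claimed bound holds for $\int_M Hfw\,d\mu$ at $t=0$. The initial value of $w$ is arbitrary, so the bound holds pointwise.
\end{proof}

Now let $a>1$. The system \eqref{sys} arises from minimizing $\gamma T$ over weights with $E=0$, although we will not use this fact. Put
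$$q=\kappa\lambda,\qquad \ep=p-1=\frac{b-\theta^2}{b+\theta^2},\qquad \omega=\theta+\lambda\zeta.$$
The following relations are immediate:
\begin{equation}\label{rel}
\begin{gathered}
\zeta\theta=\kappa-\theta,\qquad \zeta\omega=1-\theta,\qquad \zeta(1+\omega-\lambda)=1+\zeta-\omega,\\
\theta^2+q=\theta(\omega+\lambda),\qquad b(2-p)=p\theta^2.
\end{gathered}
\end{equation}
Expanding $Q$, we can also write \eqref{sys} as
\begin{align}
\dot\zeta&=(1+\zeta)(1-2\lambda\zeta)-p\zeta(2\theta-\lambda),\label{zdot}\\
\dot\lambda&=2\lambda\big(\lambda(2+\zeta)-1\big)+p\Big[\lambda(1-\lambda)-2\lambda^2\zeta-\frac{(1-\lambda)^2}{(1+\zeta)^2}\Big].\label{ldot}
\end{align}
Along any orbit,
\begin{align}
\dot\kappa&=p\zeta^2(\theta^2+q)-2q\zeta,\label{kdot}\\
\dot\theta&=\theta\Big(\ep-\frac{p\omega}{1+\zeta}\Big),\label{tdot}\\
\dot q&=(2-p)(2\lambda-1)(b+q).\label{qdot}
\end{align}
Indeed, \eqref{kdot} follows directly from \eqref{sys}. By \eqref{rel} and \eqref{zdot},
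$$(1+\zeta)\dot\theta=\dot\kappa-\theta\dot\zeta=\theta\big[p\zeta(1+\omega-\lambda)-(1+\zeta)\big],$$
which gives \eqref{tdot}. Finally, $\dot q=p(1-2\kappa)(\theta^2+q)+2q(Q-\lambda\zeta)$, and this differs from the right side of \eqref{qdot} by $2p[\theta^2(1-\kappa)-\lambda(\kappa-\theta)^2]=0$.

\begin{lemma}\label{orbit}
The number $\lambda_a$ exists and $\frac14<\lambda_a<\frac12$. Moreover, $\lambda_2>\frac5{11}$.
\end{lemma}

\begin{proof}
Consider the orbit from $(0,\lambda_0)$ with $\lambda_0\in[\frac14,1]$. Since $\dot\zeta=1$ on $\{\zeta=0\}$, we have $\zeta>0$ for $s>0$. By \eqref{tdot} we have $\theta>0$, that is, $\lambda\zeta^2<1$. So the orbit stays in a compact set as long as $\frac14\le\lambda\le1$.

If $\lambda=1$, then $\zeta<1$ and \eqref{ldot} gives $\dot\lambda=2(1-\ep\zeta)>0$. If $\lambda=\frac14$, then $\zeta<2$ and
$$\dot\lambda=\frac{\zeta-2}8+\frac p{16}\Big[5-2(1+\zeta)-\frac9{(1+\zeta)^2}\Big]<0$$
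by the arithmetic-geometric mean inequality. Thus the $\lambda_0$ whose orbits first leave the strip through the top, and those whose orbits first leave through the bottom, form disjoint nonempty open subsets of $[\frac14,1]$. The remaining set is compact and nonempty. Its maximum is $\lambda_a$, and $\lambda_a>\frac14$.

Suppose that $q(0)=\lambda_a\ge\frac12$. Since $\lambda>q$ for $s>0$, \eqref{qdot} gives $q>\frac12$ for $s>0$. Then $\kappa>\frac12$ and $\theta>\frac16$, so $2-p$ has a positive lower bound. By \eqref{qdot}, $2q-1$ grows exponentially, which contradicts $q\le1$.

Finally, let $a=2$. It suffices to show that $\dot\lambda<0$ when $\lambda=\frac5{11}$, for then the shooting argument applies in the strip $\frac5{11}\le\lambda\le1$. On this line, \eqref{sys} gives
$$\tfrac{121}2(1+\theta^2)\dot\lambda=5\zeta(5\theta^2-11\theta+5)-(126\theta^2-165\theta+55),$$
and $\lambda\zeta^2+\theta\zeta=1-\theta$ implies $0\le\zeta\le\frac32(1-\theta)$. For fixed $\theta>0$ the right side is affine in $\zeta$. Its values at the two ends of this interval are
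$$-(126\theta^2-165\theta+55),\qquad -\tfrac12\big[3\theta(5\theta-3)^2+(102\theta^2-117\theta+35)\big].$$
Both are negative, because the two trinomials have negative discriminant.
\end{proof}

From now on we follow the orbit from $(0,\lambda_a)$. Define $\sigma$, $\nu$ and a new time $t$ by
$$\dot\sigma=-p\sigma,\qquad \dot\nu=\big(1-(2-p)\lambda\big)\nu,\qquad dt=\frac{ds}\nu,$$
with $\sigma=\nu=1$ and $t=0$ at $s=0$. By \eqref{qdot},
\begin{equation}\label{gam}
\sigma\nu^2(b+q)\equiv b+\lambda_a .
\end{equation}
Since $p\ge 2b/(b+1)$, the function $\sigma$ decays exponentially in $s$, and so $\nu$ grows exponentially. Hence $t$ ranges over a finite interval $[0,T_a)$. On $(0,T_a)$ we have $0<\theta<1$, and we set
\begin{gather*}
\alpha=\sigma\kappa,\qquad \beta=\sigma(1-\kappa),\qquad F=\nu/\zeta,\qquad r=\ep\nu,\qquad I=F-r,\\
Y=\theta I=\nu(\kappa/\zeta-p\theta),\qquad X=F-Y=\nu(\lambda\zeta+p\theta),\\
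J=\theta^2I,\qquad h=F+br-J.
\end{gather*}

\begin{lemma}\label{curve}
These functions have the following properties.
\begin{enumerate}
\item[(i)] The hypotheses of Lemma \ref{weights} hold with $T=T_a$, $E=0$ and $\gamma=b+\lambda_a$.
\item[(ii)] $I>0$, $F'=F(F-2Y)$ and $J'=-Y^2+b(r'-r^2)$.
\item[(iii)] If $a\ge2$, then $r>0$ and $r'>r^2$.
\item[(iv)] As $t\to0$, $F\to\infty$ and $h\to a$. Moreover, $\gamma T_a\le a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The boundary conditions hold because $\kappa(0)=1$ and $\sigma\to0$. We have $m=p\sigma\nu$, so $E=0$. By \eqref{kdot} and the identity $\zeta^2(\theta^2+q)=\theta^2-2\kappa\theta+\kappa$,
$$\alpha'=\sigma\nu(p\theta^2-2p\kappa\theta-2q\zeta)=\theta^2m-2\alpha X.$$
The definitions also give
\begin{equation}\label{bal}
\alpha X-\beta Y=\theta m.
\end{equation}
Together with $\beta'=-m-\alpha'$, this yields the second equation in \eqref{adj}. Finally,
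$$\alpha X^2+\beta Y^2+b\sigma r^2=\sigma\nu^2(q+p^2\theta^2+b\ep^2)=\sigma\nu^2(q+b),$$
and \eqref{gam} applies.

(ii), (iii) We have $\dot F/F=2p\theta+\lambda\zeta-\kappa/\zeta=(X-Y)/\nu$, which is the equation for $F$. By \eqref{rel} and \eqref{tdot},
$$\Omega:=\frac{\dot\theta}\theta+\omega=\frac{\zeta\,[\ep(1-\lambda)+p\omega]}{1+\zeta}.$$
Since $\dot p=-p(2-p)\dot\theta/\theta$, we obtain
\begin{equation}\label{rdot}
r'-r^2=\nu^2(2-p)\big[\ep(1-\lambda)+p\omega-p\Omega\big]=(2-p)I\nu\Omega.
\end{equation}
Thus $I'=I\big(F+r-2\theta F-(2-p)\nu\Omega\big)$. As $I>0$ for small $t$, it stays positive. Differentiating $J=\theta^2(F-r)$ and using $(1-\theta)F=\nu\omega$ and \eqref{rdot} gives
$$J'+Y^2=2J\nu\Omega-\theta^2(r'-r^2)=b(r'-r^2).$$
If $b\ge1$, then $\ep>0$ and $\Omega>0$, so (iii) follows from \eqref{rdot}.

(iv) We have $\zeta\to0$ and $h=\nu[(1+\theta)\omega(1-\ep\zeta)+a\ep]\to a$ as $t\to0$. Put $j=J-br=F-h$ and $\Phi=\alpha h-\beta j$. Since $\beta j=O(\zeta)$, we have $\Phi\to a$ as $t\to0$. By (ii), $h'=X^2+br^2$ and $j'=-Y^2-br^2$. Hence, by \eqref{bal} and $E=0$,
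$$\Phi'=\gamma+\alpha'F+mj=\gamma+m\big(2\theta Y-(b-\theta^2)r\big)-2\alpha XF=-\gamma.$$
On the other hand,
$$\frac\Phi\sigma=\kappa F-j=\theta(1-\theta)I+\frac{b\nu(b+2\theta-\theta^2)}{b+\theta^2}>0.$$
So $a-\gamma t>0$ on $(0,T_a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Given $t<T'<T$, rescale the flow parabolically so that $[t,T']$ becomes $[0,T_a]$. Apply Lemma \ref{weights} with the weights above, and let $T'\to T$. This gives
\begin{equation}\label{upper}
\tau H\le\frac n2\gamma T_a^2\le\frac{na^2}{2\gamma}=c(a)\,n.
\end{equation}
The bounds on $c(2)=2/(1+\lambda_2)$ follow from Lemma \ref{orbit}.
\end{proof}

Integrating along a path in the usual way, we can lower the exponent $n$ of \cite[Theorem 2.3]{C} to $c(2)n/2<11n/16$.

\begin{corollary}\label{int}
Under the assumptions of Theorem \ref{T1}, let $0\le t_1<t_2<T$, and let $\ell:[t_1,t_2]\to M$ be a path from $x_1$ to $x_2$. Then
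$$f(x_2,t_2)\le f(x_1,t_1)\Big(\frac{T-t_1}{T-t_2}\Big)^{c(a)n/2}\exp\Big(\frac12\int_{t_1}^{t_2}\big(|\ell'|^2+aR\big)\,dt\Big).$$
\end{corollary}

\begin{proof}
Since $H=-2u_t+|\nabla u|^2-aR$, we have $-\frac d{dt}u(\ell(t),t)\le\frac12(H+aR+|\ell'|^2)$. Now integrate.
\end{proof}

\section{\textbf{The Conjugate Heat Equation}}

\begin{proof}[Proof of Theorem \ref{T3}]
By rescaling as before, it suffices to prove \eqref{conj} at $t=0$ for a solution that is smooth and positive on $[0,1]$. We use Lemma \ref{weights} with $b=0$, $r=0$ and $T=1$.

For the first inequality, take
$$\alpha=(1-t)^2(1+t),\quad \beta=t^2(1-t),\quad \theta=1-t,\quad X=\frac1{1-t},\quad Y=\frac1t.$$
Then $m=1$, \eqref{adj} holds, $\gamma=2$ and $E=(1-t)^2$. Hence $H\le n-\frac13\min_M R$.

For the second, take $\theta=0$ and
$$\alpha=\cos^2\frac{\pi t}2,\quad \beta=\sin^2\frac{\pi t}2,\quad X=\frac\pi2\tan\frac{\pi t}2,\quad Y=\frac\pi2\cot\frac{\pi t}2.$$
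Then $m=E=0$, \eqref{adj} holds and $\gamma=\pi^2/4$. Hence $H\le\pi^2n/8$.

To prove sharpness, let $g(0)$ be a closed Einstein metric with scalar curvature $R_0$ and heat kernel $\Gamma_s$, and let $T$ be small. Then $g(t)=(1-2R_0t/n)g(0)$. For any $a$, a time-dependent multiple of $\Gamma_{s(t)}(\cdot,y)$ solves \eqref{eq}, where
$$s(t)=\int_t^T\frac{dt'}{1-2R_0t'/n},\qquad s(0)=T+\frac{R_0}nT^2+O(T^3).$$
The standard expansion $\Gamma_s(y,y)=(4\pi s)^{-n/2}(1+R_0s/6+O(s^2))$ can be differentiated in $s$. Since $H\ge-2\Delta f/f+aR$, we get
\begin{equation}\label{ein}
H(y,0)\ge\frac n{s(0)}-\frac{R_0}3+aR_0+O(T)=\frac nT+\Big(a-\frac43\Big)R_0+O(T).
\end{equation}
Take $a=1$ and let $T\to0$. For $n\ge2$ both signs of $R_0$ occur. So the constant $n$ cannot be lowered, and $\frac13$ cannot be replaced by any other number.
\end{proof}

\begin{remark}
When $a=1$, the proof of Corollary \ref{int} gives the exponent $n/2$ if $R\ge0$, and $\pi^2n/16$ in general. By \eqref{ein}, the bound $H\le n/\tau$ fails in every dimension $n\ge2$, both for $a=1$ on hyperbolic manifolds and for $a=2$ on spheres.
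\end{remark}

\section{\textbf{Optimality of the Constant and Proof of Theorem \ref{T2}}}

We will show that the function $h$ of Lemma \ref{curve} is approximately realized as $2H/n$ on rotationally symmetric flows of large dimension.

Let $a\ge2$, and fix $c<aT_a/2$. By Lemma \ref{curve}(iv) we can choose $0<t_0<t_*<t_1<t_2<T_a$ such that
\begin{equation}\label{gap}
\int_{t_0}^{t_*}\Big(h-\frac{2c}{t_1-t}\Big)dt>0.
\end{equation}

\subsection{The limiting profile}
Put $\Xi(t)=t+1/F(t)$. Then $\Xi'=2Y/F>0$, and $\Xi\to0$ as $t\to0$. Let $\xi_2=\Xi(t_2)$, and define positive functions $k$ and $\Theta$ on $[t_0,\xi_2]$ by
$$k(\Xi(t))=\frac{rF}I,\qquad \Theta(\xi)=\xi+\frac1{k(\xi)}.$$
Since $\Theta(\Xi(t))=t+1/r$, Lemma \ref{curve}(iii) gives $\Theta_\xi<0$.

Let $d=1/(3k(\xi_2))$, and let $k_1$ be a large constant to be chosen. Extend $k$ to a smooth, nonnegative, compactly supported function on $[t_0,\infty)$ such that
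\begin{equation}\label{ext}
\begin{aligned}
&k>0\ \text{ and }\ \Theta\le\Theta(\xi_2)&&\text{on }[\xi_2,\xi_2+2d],\\
&k\ge k_1&&\text{on }[\xi_2+d,\xi_2+2d].
\end{aligned}
\end{equation}
This is possible because both conditions are finite lower bounds on $k$, and the first holds automatically near $\xi_2$.

On $S=\{(\xi,t):t_0\le t\le t_2,\ \xi\ge t\}$, write $x=\xi-t$ and
$$\bar\rho=\frac{k(\xi)}{1+xk(\xi)},\qquad \bar D=\frac x{1+xk(\xi)}.$$
Where $k>0$ we have $\bar\rho=1/(\Theta-t)$ and $k^2\bar D=k-\bar\rho$. On the curve $\xi=\Xi(t)$,
\begin{equation}\label{on}
x=1/F,\qquad \bar\rho=r,\qquad \bar D=I/F^2.
\end{equation}

\begin{lemma}\label{calib}
If $k_1$ is large, there is a compactly supported Lipschitz function $\Psi(\xi,t)$ on $S$ such that
\begin{equation}\label{HJ}
\Psi_t+\bar D\Psi_\xi^2\le b\bar\rho\quad\text{a.e.},\qquad \frac d{dt}\Psi(\Xi(t),t)=J+br.
\end{equation}
\end{lemma}

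\begin{proof}
Extend $\bar\rho$ to the whole rectangle $[t_0,\xi_2]\times[t_0,t_2]$ by the formula $1/(\Theta-t)$. It is positive there and increasing in $\xi$. On this rectangle set
$$\psi=b\ln\bar\rho-P(\xi)\bar\rho+Z(\xi),\qquad\text{where}\quad P(\Xi(t))=J/r^2$$
and $Z$ is chosen below. Then $\psi_t=b\bar\rho-P\bar\rho^2$.

Fix $\xi$, and evaluate $r,\theta,F,I,J,Y,\Xi'$ at the time $\Xi^{-1}(\xi)$. Define
$$A(y)=\Theta_\xi Py^2-(P_\xi+b\Theta_\xi)y+Z_\xi,\qquad B(y)=\frac{k\sqrt P\,y}{\sqrt{k-y}}.$$
For $t<\xi$ we have $0<\bar\rho<k$ and
$$\psi_\xi=A(\bar\rho),\qquad \psi_t=b\bar\rho-\bar D\,B(\bar\rho)^2.$$
Since $k-r=r^2/I$, we have $B(r)=\theta F$. Choose $Z$ so that $A(r)=\theta F$ as well. By Lemma \ref{curve}(ii),
$$\Xi'A_y(r)=\frac{2Jr+b(r'-r^2)-J'}{r^2}=\frac{2Jr+Y^2}{r^2}=\Xi'B_y(r).$$
So $A$ and $B$ are tangent at $y=r$. As $A$ is concave and $B$ is convex on $(0,k)$, we get $A\le B$ there. Thus $\psi$ satisfies the inequality in \eqref{HJ} wherever $\xi>t$ and $\psi_\xi\ge0$. It also satisfies
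$$\frac d{dt}\psi(\Xi(t),t)=br-J+\theta F\,\Xi'=J+br.$$

For $\xi\le\xi_2$ define the Lipschitz function
$$\Psi(\xi,t)=\max_{t_0\le\xi'\le\xi}\psi(\xi',t).$$
Since $\bar\rho$ increases in $\xi$, for each $\xi$ we have $\Psi_t\le b\bar\rho-c_0$ for a.e.\ $t$, where $c_0=\min P\bar\rho^2>0$. On $\{\Psi>\psi\}$ we have $\Psi_\xi=0$. Almost everywhere on $\{\Psi=\psi\}$ the two functions have the same derivatives, and $\Psi_\xi\ge0$. In both cases the inequality in \eqref{HJ} holds.

Next we check that $\Psi=\psi$ on the curve. Let $\xi'=\Xi(t')$ with $t'<t$; the formula for $\psi$ remains valid if $t'<t_0$. For times in $[t',t]$ we have $\psi_t(\xi',\cdot)\le b\bar\rho(\xi',\cdot)\le br$. Therefore
$$\psi(\xi',t)\le\psi(\Xi(t'),t')+\int_{t'}^tbr\le\psi(\Xi(t),t).$$
This proves the equation in \eqref{HJ}.

For $\xi\ge\xi_2$ put $\Psi=\chi(\xi)\Psi(\xi_2,t)$. Here $0\le\chi\le1$ equals $1$ for $\xi\le\xi_2+d$, vanishes for $\xi\ge\xi_2+2d$, and satisfies $\chi_\xi^2\le C\chi$. By \eqref{ext} and $k\bar D\le1$,
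$$\Psi_t+\bar D\Psi_\xi^2\le\chi\,(b\bar\rho-c_0+C/k_1),$$
with $C$ and $c_0$ independent of $k_1$. For large $k_1$ this is at most $b\bar\rho$.
\end{proof}

We now fix $k$ and $\Psi$. Below, $C$ and the constants in $O(\cdot)$ do not depend on $n$ or on the parameter $\eta$ introduced later.

\subsection{The Ricci flows}
Let $N=n-2\ge1$. On $\mathbb R^n$, with radial coordinate $\phi$, consider the metric
$$g(t_0)=\big(1+xk(x+t_0)\big)d\phi^2+\phi^2g_{S^{n-1}},\qquad x=\frac{\phi^2}{2N}.$$
It is smooth, and it is Euclidean outside a compact set.

We use the following result of T. Oliynyk and E. Woolgar \cite[Theorem 1.1 and \S4]{OW}: the Ricci flow of a rotationally symmetric, asymptotically flat metric on $\mathbb R^n$, $n\ge3$, with no minimal hyperspheres exists for all time and keeps these properties. Thus
$$g(t)=z^{-1}d\phi^2+\phi^2g_{S^{n-1}},\qquad z>0,$$
where $\phi$ is now the area radius at time $t$. The curvature tends to zero at spatial infinity, uniformly on $[t_0,t_1]$.

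Put $\rho=(1-z)/x$ and $\rho_1=-z_x=(x\rho)_x$. These are smooth functions of $x\ge0$, equal to $2N$ times the tangential and radial sectional curvatures. In particular,
\begin{equation}\label{scal}
R=\frac{N+1}2\Big(\rho+\frac2N\rho_1\Big).
\end{equation}

\begin{lemma}\label{flow}
For large $n$ we have $|\rho-\bar\rho|\le C/N$ and $|\rho_1|\le C$ on $\mathbb R^n\times[t_0,t_1]$, where $\bar\rho$ is evaluated at $\xi=x+t$.
\end{lemma}

\begin{proof}
In this proof, time derivatives are taken at fixed $x$. The standard equation for a rotationally symmetric Ricci flow is
\begin{align*}
z_t&=zz_{\phi\phi}-\tfrac12z_\phi^2+\frac{N-z}\phi z_\phi+\frac{2N}{\phi^2}z(1-z)\\
&=z_x+z\rho+\frac xN(2zz_{xx}-z_x^2).
\end{align*}
It gives
\begin{align*}
\rho_t&=\rho_x+\rho^2+\frac1N\big[2z(x\rho_{xx}+2\rho_x)+\rho_1^2\big],\\
\rho_{1,t}&=\rho_{1,x}-z\rho_x+\rho\rho_1+\frac1N\big[2z(x\rho_{1,xx}+\rho_{1,x})+\rho_1^2\big].
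\end{align*}
The function $\bar\rho$ is smooth, compactly supported and independent of $n$. It solves $\bar\rho_t=\bar\rho_x+\bar\rho^2$ and equals $\rho$ at $t_0$. At a spatial maximum of $\rho-\bar\rho$, including one at $x=0$, we therefore have
$$(\rho-\bar\rho)_t\le\rho^2-\bar\rho^2+\frac1N\big[2(1-x\rho)(x\bar\rho_{xx}+2\bar\rho_x)+(\rho+x\bar\rho_x)^2\big].$$
The reverse inequality holds at a minimum. So $y(t)=\sup|\rho-\bar\rho|$ satisfies $y'\le C(y+1/N)$ as long as $y\le1$. This proves the first bound.

The function $\rho$ is the average of $\rho_1$ over $[0,x]$. At a maximum of $\rho_1$ with $x>0$, it follows that $\rho_x=(\rho_1-\rho)/x\ge0$. At a maximum with $x=0$, we have $\rho_{1,x}-z\rho_x=\frac12\rho_{1,x}\le0$. In both cases $\rho_{1,t}\le\rho\rho_1+\rho_1^2/N$, and the reverse inequality holds at a minimum. The initial value of $\rho_1$ is independent of $n$, so the second bound follows for large $N$.
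\end{proof}

\subsection{The solutions}
Put $D=xz$. For a radial function $u$,
$$|\nabla u|^2=\frac2NDu_x^2,\qquad \Delta u=zu_x+\frac2N(Du_x)_x+\frac{x\rho_1}Nu_x.$$
At a fixed point of the manifold we have $\phi_t=\frac12z_\phi-N(1-z)/\phi$, that is, $x_t=z-1-x\rho_1/N$.

Write $f=x^{-N/2}e^{NV/2}$, and regard $V$ as a function of $\xi=x+t$ and $t$. Then \eqref{eq} becomes
\begin{equation}\label{V}
V_t+DV_\xi^2+\frac2N(DV_\xi)_\xi=W,\qquad W:=\frac{2a}NR-\rho-\frac2N\rho_1.
\end{equation}
By \eqref{scal} and Lemma \ref{flow}, $W=b\bar\rho+O(1/N)$. In the same way,
\begin{equation}\label{HV}
\frac2NH=\frac1x+b\bar\rho-DV_\xi^2-\frac4N(DV_\xi)_\xi-\frac2Nx\rho_1V_\xi+O(1/N).
\end{equation}

\begin{lemma}\label{sol}
For every large $n$ there is a bounded solution $f$ of \eqref{eq} on $\mathbb R^n\times[t_0,t_1]$, with $f(\cdot,t_1)\ge0$ smooth and compactly supported, such that $f>0$ for $t<t_1$ and $H>cn/(t_1-t)$ at some point.
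\end{lemma}

\begin{proof}
Fix a small $\eta>0$; we will take $n$ large depending on $\eta$. Mollify $\Psi$ by averaging over small positive shifts of $x$ and $t$. The inequality in \eqref{HJ} is convex in the derivatives of $\Psi$. So we obtain a smooth, compactly supported $\Psi^\eta$ on $S\cap\{t\le t_1\}$ with
$$|\Psi^\eta-\Psi|\le\eta,\qquad \Psi^\eta_t+\bar D(\Psi^\eta_\xi)^2\le b\bar\rho+\eta.$$

Fix a cutoff function $0\le\chi_1(x)\le1$, compactly supported in $(0,\infty)$ and equal to $1$ near $1/F(t_1)$. Let $f$ be the bounded solution of \eqref{eq} with
$$f(\cdot,t_1)=\chi_1\,x^{-N/2}e^{N\Psi^\eta/2}.$$
It is radial, and positive for $t<t_1$.

By Lemma \ref{flow}, on bounded sets of $x$ we have $D=\bar D+O(1/N)$ and $D_\xi=O(1)$. Hence for large $n$ the function $\bar V=\Psi^\eta+2\eta(t_1-t)$ satisfies \eqref{V} with $\le$ in place of $=$. This says that $x^{-N/2}e^{N\bar V/2}$ is a positive supersolution of \eqref{eq} in backward time. It tends to infinity at the origin. The maximum principle gives
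\begin{equation}\label{bar}
V\le\Psi+O(\eta).
\end{equation}

Let $\varphi(\xi,t)=\varphi_0(\xi-\Xi(t))$, where $\varphi_0$ is a smooth probability density supported in $[-\eta,\eta]$ with $(\varphi_0')^2\le C_\eta\varphi_0$. Put
$$\Pi=\frac{\Xi'}{2D},\qquad \mathcal E(t)=\int D(V_\xi-\Pi)^2\varphi\,d\xi.$$
By \eqref{on}, on the support of $\varphi$ and for large $n$,
$$D=I/F^2+O(\eta),\qquad D\Pi^2=J+O(\eta),\qquad W=br+O(\eta).$$
Also $|\int DV_\xi\varphi_\xi\,d\xi|\le C_\eta(1+\sqrt{\mathcal E})$ by the Cauchy--Schwarz inequality. So for large $n$, \eqref{V} gives
\begin{align*}
\frac d{dt}\int V\varphi\,d\xi&=\int(W+D\Pi^2)\varphi\,d\xi-\mathcal E+\frac2N\int DV_\xi\varphi_\xi\,d\xi\\
&\le J+br-\tfrac12\mathcal E+O(\eta).
\end{align*}
At $t=t_1$ we have $V=\Psi^\eta$ on the support of $\varphi$. At $t=t_0$ we have \eqref{bar}. By the equation in \eqref{HJ}, the integral of the left side over $[t_0,t_1]$ is therefore at least $\int_{t_0}^{t_1}(J+br)\,dt-O(\eta)$. It follows that
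$$\int_{t_0}^{t_1}\mathcal E\,dt=O(\eta).$$

Now integrate \eqref{HV} against $\varphi$. Since $h=F+br-J$, we get
$$\frac2N\int H\varphi\,d\xi=h+O\big(\eta+\sqrt{\mathcal E}+\mathcal E\big).$$
Consequently
$$\frac2N\int_{t_0}^{t_*}\!\!\int\Big(H-\frac{cn}{t_1-t}\Big)\varphi\,d\xi\,dt=\int_{t_0}^{t_*}\Big(h-\frac{2c}{t_1-t}\Big)dt+O(\sqrt\eta).$$
By \eqref{gap}, this is positive if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix a large $n$. We first transfer the example of Lemma \ref{sol} to a closed manifold. For large $L$, the metric $g(t_0)$ and the function $f(\cdot,t_1)$ can be placed on the torus $\mathbb R^n/L\mathbb Z^n$. Let $g_L(t)$ be the resulting Ricci flow, and let $\Lambda$ be the supremum of $|Rm|$ for $g(t)$ on $[t_0,t_1]$.

We claim that for large $L$, the flow $g_L$ exists on $[t_0,t_1]$ with $|Rm|\le\Lambda+1$. Otherwise, along a sequence $L\to\infty$, consider the first time and a point at which $|Rm|=\Lambda+1$. The initial metrics have uniformly bounded derivatives of all orders, so by the standard derivative estimates the same holds for the flows up to that time. Centered at these points, the flows subconverge smoothly to a complete flow of bounded curvature. Its initial metric is either a translate of $g(t_0)$ or Euclidean. Complete flows of bounded curvature are determined by their initial metric \cite{ChZ}. So the limit has $|Rm|\le\Lambda$, a contradiction.

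The same uniqueness theorem now shows that $g_L\to g$ locally smoothly. The solutions $f_L$ of \eqref{eq} with the given data at $t_1$ are uniformly bounded, and hence converge locally smoothly to $f$. They are positive for $t<t_1$. For large $L$ we thus have $H>cn/\tau$ at some point of the torus, with $\tau=t_1-t$.

This holds for every $c<aT_a/2$. Comparing with \eqref{upper}, we find $aT_a\le\gamma T_a^2$. With Lemma \ref{curve}(iv) this gives $\gamma T_a=a$, so that $aT_a/2=a^2/(2\gamma)=c(a)$.
\end{proof}

\section{\textbf{Potentials with $a<1$}}

\begin{theorem}\label{T4}
Let $n\ge2$ and $a<1-\frac1n$. There is no constant $C$ such that $H\le C/\tau$ for all positive solutions of \eqref{eq} on all closed $n$-dimensional Ricci flows.
\end{theorem}

\begin{proof}
Consider the expanding flow $g(t)=(1+2(n-1)t)g(0)$ on hyperbolic space, in the upper half-space model with height $y$. The function $y^{n-1}$ is harmonic, so by the mean value property it is fixed by the heat semigroup. A time-dependent multiple $f$ of it solves \eqref{eq} on any interval $[0,T]$. At $t=0$,
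$$H=(n-1)^2-an(n-1)>0.$$
Given $C$, choose $T$ so large that $TH>C$ at $t=0$.

Cut off $f(\cdot,T)$ outside larger and larger balls. The corresponding solutions increase to $f$ and converge locally smoothly. So one of them still has $TH>C$ at some point at time $0$. By residual finiteness, there are closed hyperbolic $n$-manifolds of arbitrarily large injectivity radius. Placing the compactly supported data on these manifolds, as in the proof of Theorem \ref{T2}, gives a closed example with $TH>C$.
\end{proof}

\end{document}
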